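\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mal}{Mal}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CT}{\widetilde{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
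\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}

\title{A full embedding theorem for regular Mal'tsev categories\\ with a fixed representing variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\MM_2$ be the variety of sets equipped with a Mal'tsev operation and two unary operations. We prove that every small, and more generally every accessible, regular Mal'tsev category has a fully faithful functor, preserving finite limits and regular epimorphisms, into the category of $\MM_2$-valued presheaves on the poset of subobjects of its terminal object. A pointed such category is thus equivalent to a full subcategory of $\MM_2$ itself. This strengthens Jacqmin's embedding theorem, where the embedding is not full and the representing category has infinitely many sorts and partial operations. We show that one unary operation is not enough, that the poset cannot be replaced by a discrete category and that, under Vop\v{e}nka's principle, the size condition used in the proof is necessary.
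\end{abstract}

{\small\textit{2020 Mathematics Subject Classification.} 18B15, 18E13, 18E08, 08B05, 18C35.}

\section{Introduction}

Small abelian categories have embedding theorems of two kinds. Lubkin's theorem~\cite{lubkin} gives a faithful exact functor into a fixed category, that of abelian groups. Mitchell's theorem~\cite{mitchell} gives a functor which is also full, but its codomain is the category of modules over a ring which depends on the given category. In the same way, Barr's full embedding of a small regular category~\cite{barr} takes values in presheaves on a category manufactured from the given one.

For regular Mal'tsev categories~\cite{CLP}, a theorem of the first kind is due to Jacqmin~\cite[Theorem~4.4]{J1}. He constructs an essentially algebraic regular Mal'tsev category $\Mod(\Gamma_{\Mal})$, with infinitely many sorts and partial operations, such that each small regular Mal'tsev category has a faithful functor into the power $\Mod(\Gamma_{\Mal})^{\Sub(1)}$ preserving and reflecting finite limits, isomorphisms and regular epimorphisms. Here $\Sub(1)$ is the set of subobjects of the terminal object. This functor is not full. The method was extended to other matrix conditions in~\cite{J2}, again with essentially algebraic representing categories. A full embedding into presheaves of partial algebras was obtained in~\cite{J3}. It lifts the Yoneda embedding, and so concerns finite limits but not regular epimorphisms.

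We show here that fullness and a fixed representing category can be had together, and that this category can be taken very simple. Let $\MM_2$ be the variety of algebras $(A,p,u,v)$, where $p$ is ternary, $u$ and $v$ are unary, and the only axioms are
$$p(x,y,y)=x=p(y,y,x).$$
Our Theorem~\ref{main} provides, for every small or accessible regular Mal'tsev category $\EE$, a fully faithful functor
$$\phi\colon \EE\longrightarrow \MM_2^{\Sub(1)^{\op}}$$
which preserves and reflects finite limits and regular epimorphisms. The exponent is the same as in~\cite{J1}, but it now carries its natural order. Forgetting $u$, $v$ and this order, one recovers Jacqmin's theorem. If $\EE$ is pointed, the codomain is just $\MM_2$.

The statement is sharp in several respects (Section~\ref{optimality}). A variety obtained by freely adding operations to $p$ can play the role of $\MM_2$ if and only if the new operations include no constant and their arities add up to at least $2$. Discrete powers of a fixed well-powered category never suffice for fullness. The number of components cannot be lowered in general, and coproducts cannot be preserved. Finally, under Vop\v{e}nka's principle, the size condition we work with holds for every regular category which embeds fully in some locally presentable category.

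After the preliminaries of Section~\ref{regular}, the proof has two independent parts. In Section~\ref{algebras} we show that a Mal'tsev algebra with any number of operations can be encoded in an algebra of $\MM_2$, without changing the homomorphisms and compatibly with finite limits and surjections. This is the main point. If one asks only for a full embedding, the reduction of an arbitrary signature to two unary operations, or to a binary one, is the classical theorem of Hedrl\'in and Pultr~\cite{HP}. Limit-preserving full embeddings into unary algebras, with a number of operations depending on the embedded category, are studied by Trnkov\'a and Sichler~\cite{TS}. Our encoding is a non-additive counterpart of the fully rigid systems of modules of Corner~\cite{corner}. It rests on the prediction argument known as Shelah's easy black box~\cite{shelah,GT} and on a colouring theorem of de Bruijn and Erd\H{o}s~\cite{dBE}.

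In Section~\ref{embedding} we embed $\EE$ in presheaves of Mal'tsev algebras with many operations. As in~\cite{J1}, we use the category $\Lex(\CC,\Set)^{\op}$ and the approximate Mal'tsev co-operations of Bourn and Janelidze~\cite{BJ}. We show that this category has enough projective objects, on which these co-operations become genuine ones. The argument imitates the proof that sufficiently saturated modules are pure-injective~\cite{prest}, and the passage from projective objects to a full embedding follows Mitchell and Barr. Some consequences are collected in Section~\ref{applications}. The axiom of choice is used throughout.

\section{Regular Mal'tsev categories}\label{regular}

All categories are locally small. A functor between regular categories is \textit{regular} if it preserves finite limits and regular epimorphisms. A \textit{full regular embedding} is a fully faithful regular functor. It reflects isomorphisms, and therefore also finite limits and regular epimorphisms. The \textit{support} $\supp Y\in\Sub(1)$ of an object $Y$ is the image of $Y\to 1$.

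A relation $R$ from $X$ to $Y$ is a subobject of $X\times Y$. We write $R^\circ$ for its opposite and compose relations in the same order as morphisms. We call $R$ \textit{total} if $R\to X$ is a regular epimorphism, that is, if $1_X\leqslant R^\circ R$. A regular category is a \textit{Mal'tsev category} if each reflexive relation in it is an equivalence relation. We need two known consequences of this property.

\begin{theorem}\cite{CLP,CPP}\label{difunctional}
In a regular Mal'tsev category, $RR^\circ R=R$ for every relation $R$.
\end{theorem}

\begin{theorem}\cite[Theorem~4.2]{BJ}\label{approximate}
Let $X$ be an object of a regular Mal'tsev category with binary coproducts. There are a regular epimorphism $a\colon M\to X$ and a morphism $q\colon M\to X+X+X$ such that $[\iota_1,\iota_2,\iota_2]\,q=\iota_1a$ and $[\iota_1,\iota_1,\iota_2]\,q=\iota_2a$ as morphisms $M\to X+X$.
\end{theorem}

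The following notion replaces smallness.

\begin{definition}
A \textit{base} of a regular category $\EE$ is a small full subcategory $\CC$, closed up to isomorphism under finite limits and images, such that:
\begin{itemize}
\item[(B1)] for each $Y\in\EE$, the category $(\CC\downarrow Y)$ is filtered, and the morphisms $C\to Y$ with $C\in\CC$ exhibit $Y$ as the colimit of $(\CC\downarrow Y)\to\EE$;
\item[(B2)] for each regular epimorphism $Y\to C$ with $C\in\CC$, there is a morphism $C'\to Y$ with $C'\in\CC$ such that $C'\to Y\to C$ is a regular epimorphism.
\end{itemize}
\end{definition}

A full subcategory of $\EE$ closed under finite limits and images is regular, has the same regular epimorphisms as $\EE$, and is Mal'tsev if $\EE$ is. For $U,V\in\Sub(1)$, condition (B1) gives
\begin{equation}\label{subterminal}
U\leqslant V \iff \text{every } C\in\CC \text{ with a morphism to } U \text{ has a morphism to } V.
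\end{equation}
In particular, $\Sub(1)$ is a set when $\EE$ has a base.

\begin{proposition}\label{bases}
Small regular categories and accessible regular categories have bases.
\end{proposition}

\begin{proof}
A small regular category is a base of itself. Let $\EE$ be accessible. The pullback functor from cospans in $\EE$ to $\EE$ is a right adjoint between accessible categories, hence accessible~\cite[2.23 and~2.39]{AR}. By the uniformisation theorem~\cite[2.19]{AR}, there is a regular cardinal $\lambda$ such that $\EE$ is $\lambda$-accessible, $1$ is $\lambda$-presentable and this functor preserves $\lambda$-presentable objects. Let $\CC$ consist of representatives of the $\lambda$-presentable objects of $\EE$. A cospan in $\CC$ is a $\lambda$-presentable cospan, so $\CC$ is closed under finite limits. It is closed under images, these being coequalisers of kernel pairs. Condition (B1) holds in any $\lambda$-accessible category.

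Let $e\colon Y\to C$ be as in (B2). Write $Y$ as a $\lambda$-filtered colimit of objects $Y_i\in\CC$, and let $C_i$ be the image of $Y_i\to C$. Testing on $\lambda$-presentable objects shows that $\colim C_i\to C$ is a monomorphism. Since $e$ factors through it, it is an isomorphism. As $C$ is $\lambda$-presentable, $1_C$ factors through some $C_i$. For this $i$, the morphism $Y_i\to C$ is a regular epimorphism.
\end{proof}

\section{Mal'tsev algebras with additional operations}\label{algebras}

A \textit{Mal'tsev algebra} is a set, possibly empty, with a ternary operation $p$ satisfying $p(x,y,y)=x=p(y,y,x)$. Given a set $\Omega$ of finitary operation symbols, $\MM_\Omega$ denotes the variety of Mal'tsev algebras with additional operations indexed by $\Omega$, subject to no further axiom. It is a regular Mal'tsev category by Mal'tsev's theorem~\cite{maltsev}. We write $\MM_n$ when $\Omega$ consists of $n$ unary symbols, and $\MM_\omega$ when it consists of countably many.

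For an infinite set $I$, let $A^{(I)}$ be the set of functions $x\colon I\to A$ which are constant outside a finite set. We denote this constant value by $x_\infty$ and put $\ex(x)=\{i\in I\mid x_i\neq x_\infty\}$. The constant function with value $a$ is written $\overline a$.

Each functor constructed in this section sends an algebra $A$ to $A^I$ or to $A^{(I)}$, with $p$ computed coordinatewise and with further operations natural in $A$. It sends a homomorphism $g$ to $x\mapsto g\circ x$. Such a functor is faithful and preserves finite limits and surjections; for $A^{(I)}$, note that it is a filtered union of finite powers of $A$. \emph{Only fullness will therefore have to be proved.}

\subsection{A rigidity lemma}

For a partial map $f$ and a set $S$, we write $f[S]$ for $f(S\cap\dom f)$.

\begin{lemma}\label{rigid}
For each infinite cardinal $\kappa$, there are a set $I$ with $|I|\geqslant\kappa$ and a countable set $\F$ of partial maps from $I$ to $I$ with the following property. Let $(S_i)_{i\in I}$ be a family of finite subsets of $I$ such that, for all $f\in\F$ and $i\in\dom f$,
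\begin{equation}\label{compatible}
S_{f(i)}\subseteq f[S_i],\quad\text{with equality if $f$ is injective on } S_i\cap\dom f.
\end{equation}
Then $S_i\subseteq\{i\}$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a set of cardinality $2^\kappa$, and let $I=\Lambda^{<\omega}\cup\Lambda^\omega$ be the set of finite and infinite sequences in $\Lambda$. Since $|I|=|\Lambda|$, we can fix a bijection $\beta\colon\Lambda\to I$ and a bijection $\gamma$ from $\Lambda$ onto the set of finite subsets of $I$. For $\eta\in\Lambda^\omega$, write $\eta|n=(\eta(0),\dots,\eta(n-1))$. Let $N(\eta)$ be the set
\begin{equation}\label{prediction}
\{\zeta\in\Lambda^\omega\mid \zeta|n\in\gamma(\eta(n))\text{ for all sufficiently large }n\}
\end{equation}
if this set is finite, and let $N(\eta)=\varnothing$ otherwise.

For $k\in\NN$, consider the graph on $\{\eta\mid |N(\eta)|=k\}$ in which distinct $\eta$ and $\zeta$ are adjacent when $\zeta\in N(\eta)$ or $\eta\in N(\zeta)$. A subgraph with $r\geqslant1$ vertices has at most $kr$ edges, and hence a vertex of degree at most $2k$. By induction, every finite subgraph can be coloured with $2k+1$ colours. By compactness, so can the whole graph~\cite{dBE}. Letting $k$ vary, we obtain a partition of $\Lambda^\omega$ into countably many sets $H_m$ such that
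\begin{equation}\label{free}
N(\eta)\cap H_m\subseteq\{\eta\}\quad\text{for all }\eta\in H_m.
\end{equation}
Let $\F$ consist of the identity maps of the sets $H_m$ and of the following maps with domain $\Lambda^\omega$: the restrictions $\eta\mapsto\eta|n$ for $n\geqslant1$, and the map $\eta\mapsto\beta(\eta(0))$.

Suppose that $(S_i)$ satisfies (\ref{compatible}), and let $i\in I$. Define $\eta\in\Lambda^\omega$ recursively by
$$\beta(\eta(0))=i,\qquad \gamma(\eta(n))=S_{\eta|n}\quad(n\geqslant1).$$
Let $H_m$ be the part containing $\eta$. Applying (\ref{compatible}) to the identity of $H_m$ gives $S_\eta\subseteq H_m$. For large $n$, restriction to length $n$ is injective on the finite set $S_\eta$, so that
$$\gamma(\eta(n))=S_{\eta|n}=\{\zeta|n\mid\zeta\in S_\eta\}.$$
A sequence which shares arbitrarily long initial segments with members of a finite set belongs to that set. Hence the set (\ref{prediction}) is $S_\eta$, and $N(\eta)=S_\eta$. Now (\ref{free}) gives $S_\eta\subseteq\{\eta\}$. Applying (\ref{compatible}) to the last map of $\F$, we conclude that $S_i\subseteq\{i\}$.
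\end{proof}

\subsection{Reduction to two unary operations}

For a set $K$ with a distinguished element $0$, let $\VV_K$ be the variety of Mal'tsev algebras with unary operations $w$ and $\pi_k$ $(k\in K)$ satisfying $\pi_k\pi_0=\pi_0$.

\begin{lemma}\label{first}
For each $\Omega$, there is a full regular embedding $\MM_\Omega\to\VV_K$, where $K=\Omega\sqcup\NN$.
\end{lemma}

\begin{proof}
Send $A$ to $A^K$, with $\pi_k(x)=\overline{x_k}$ and
$$w(x)_\sigma=\sigma(x_1,\dots,x_n)\quad(\sigma\in\Omega\text{ of arity }n),\qquad w(x)_k=x_k\quad(k\in\NN).$$
Let $h\colon A^K\to B^K$ be a homomorphism. The constant functions are the fixed points of $\pi_0$, so $h(\overline a)=\overline{g(a)}$ for a map $g\colon A\to B$. From $\pi_kh=h\pi_k$ we get $h(x)_k=g(x_k)$. Since $h$ preserves $p$ and $w$, the map $g$ preserves $p$ and each $\sigma\in\Omega$.
\end{proof}

\begin{lemma}\label{second}
For each $K$, there is a full regular embedding $\VV_K\to\MM_\omega$.
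\end{lemma}

\begin{proof}
Take $I$ and $\F$ as in Lemma~\ref{rigid}, with $|I|\geqslant|K|$. Fix a linear order on $I$, an element $o\in I$ and a surjection $i\mapsto k(i)$ from $I$ onto $K$. We add to $\F$ the empty partial map and the constant map $I\to\{o\}$. The conclusion of Lemma~\ref{rigid} remains true.

Let $A\in\VV_K$. For $a\in A$, the operation $b+_ac=p(b,a,c)$ has $a$ as a two-sided neutral element. For $f\in\F$ and $x\in A^{(I)}$ with $x_\infty=a$, put
$$(f_*x)_j=(\cdots(x_{i_1}+_ax_{i_2})+_a\cdots)+_ax_{i_r},$$
where $i_1<\dots<i_r$ are the elements of $\ex(x)\cap f^{-1}(j)$ and the empty sum is $a$. Since $a$ is neutral, one may replace $\ex(x)$ here by any larger finite set. Therefore $f_*$ is natural in $A$. We have $(f_*x)_\infty=x_\infty$ and
\begin{equation}\label{push}
\ex(f_*x)\subseteq f[\ex(x)],\quad\text{with equality if $f$ is injective on }\ex(x)\cap\dom f.
\end{equation}
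We equip $A^{(I)}$ with the following countably many unary operations: the operations $w$ and $\pi_0$, computed coordinatewise; the operations $f_*$ for $f\in\F$; and the operations $e$ and $t$ given by
$$e(x)=\overline{x_o},\qquad t(x)_i=p\bigl(\pi_{k(i)}(x_i),\,\pi_{k(i)}(x_\infty),\,x_\infty\bigr).$$
Note that $t(x)_i=x_\infty$ for $i\notin\ex(x)$, so that $t(x)\in A^{(I)}$.

Let $h\colon A^{(I)}\to B^{(I)}$ be a homomorphism. The empty partial map induces the operation $x\mapsto\overline{x_\infty}$. Hence there is a map $g\colon A\to B$ with $h(\overline a)=\overline{g(a)}$ and $h(x)_\infty=g(x_\infty)$. Looking at constant functions, we see that $g$ preserves $p$, $w$ and $\pi_0$.

Fix $a,b\in A$, and let $\delta_i(a,b)$ be the function with value $b$ at $i$ and $a$ elsewhere. For $f\in\F$ and $i\in\dom f$, we have $f_*\delta_i(a,b)=\delta_{f(i)}(a,b)$, and so
\begin{equation}\label{transport}
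f_*h(\delta_i(a,b))=h(\delta_{f(i)}(a,b)).
\end{equation}
By (\ref{push}), the sets $S_i=\ex(h(\delta_i(a,b)))$ satisfy (\ref{compatible}). Lemma~\ref{rigid} then shows that $h(\delta_i(a,b))=\delta_i(g(a),b_i)$ for some $b_i\in B$. Equation (\ref{transport}) for the constant map gives $b_i=b_o$. Since $e(\delta_o(a,b))=\overline b$, we also have $b_o=g(b)$. Thus
$$h(\delta_i(a,b))=\delta_i(g(a),g(b)).$$

Now let $x\in A^{(I)}$, $a=x_\infty$ and $i\in\ex(x)$. If $x'$ is obtained from $x$ by changing $x_i$ into $a$, then $x=p(x',\overline a,\delta_i(a,x_i))$. By induction on $|\ex(x)|$, it follows that $h(x)=g\circ x$ for all $x$.

It remains to see that $g$ preserves $\pi_k$. Choose $i$ with $k(i)=k$. Since $\pi_k\pi_0=\pi_0$, in any algebra of $\VV_K$ we have
$$t\bigl(\delta_i(\pi_0b,b)\bigr)_i=p(\pi_kb,\pi_0b,\pi_0b)=\pi_kb.$$
As $h$ preserves $t$ and $g$ preserves $\pi_0$, this gives $g(\pi_kb)=\pi_kg(b)$.
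\end{proof}

\begin{lemma}\label{third}
There is a full regular embedding $\MM_\omega\to\MM_2$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be the unary operations of $A$, and let $f_0$ be the identity. Send $A$ to $A^\NN$, with $u(x)_n=x_{n+1}$ and $v(x)_n=f_n(x_0)$. Given a homomorphism $h\colon A^\NN\to B^\NN$, put $g(a)=h(v(\overline a))_0$. Then
$$h(x)_0=v(h(x))_0=h(v(x))_0=g(x_0).$$
Since $h$ preserves $u$, it follows that $h(x)_n=g(x_n)$ for all $n$. Since $h$ preserves $p$ and $v$, the map $g$ preserves $p$ and each $f_n$.
\end{proof}

\subsection{Reduction to one binary operation}

This subsection is needed only for the variant of the main theorem with other signatures. Let $\WW$ be the variety of Mal'tsev algebras with a unary operation $d$ and countably many binary operations $m_n$ satisfying $m_n(x,x)=x$.

\begin{lemma}\label{fourth}
There are full regular embeddings $\MM_2\to\WW\to\MM_{\{b\}}$, where $b$ is binary.
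\end{lemma}

\begin{proof}
For the first one, let $I=\{u,v\}\times\ZZ$ and send $A$ to $A^{(I)}$. For $i\in I$, let $m_i(x,y)$ be $x$ with its $i$-th coordinate replaced by $y_i$. For $\sigma\in\{u,v\}$, put
$$d(x)_{\sigma,0}=\sigma(x_{\sigma,1}),\qquad d(x)_{\sigma,n}=x_{\sigma,n+1}\quad(n\neq0).$$
Let $h\colon A^{(I)}\to B^{(I)}$ be a homomorphism. Since $x_i=y_i$ is equivalent to $m_i(x,y)=x$, there are maps $g_i\colon A\to B$ with $h(x)_i=g_i(x_i)$. Preservation of $d$ gives $g_{\sigma,0}\,\sigma=\sigma g_{\sigma,1}$, and $g_{\sigma,n}=g_{\sigma,n+1}$ for $n\neq0$. So $g_{\sigma,n}$ is independent of $n$ for $n\leqslant0$, and also for $n\geqslant1$. Each $h(\overline a)=(g_i(a))_{i\in I}$ is constant outside a finite set, so all the $g_i$ are equal to one map $g$. This map preserves $p$, $u$ and $v$.

For the second one, let $A\in\WW$. Let $c_0$ and $c_1$ be the second projection $A^2\to A$. For $n\geqslant0$, let $c_{2n+2}$ be the first projection and let $c_{2n+3}=m_n$. On $A^\NN$, define
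$$D(x)=(d(x_0),x_0,x_1,\dots),\qquad c(x,y)_i=c_i(x_i,y_i),\qquad c'(x,y)_i=c_{i+1}(x_i,y_i),$$
and send $A$ to $A^\NN$ with the operation $b(x,y)=D(c(x,y))$.

Let $h\colon A^\NN\to B^\NN$ preserve $p$ and $b$. It preserves $D$, since $D(x)=b(x,x)$. As $D$ is injective, it preserves $c$. It also preserves $c'$, because $D(c'(x,y))=c(D(x),D(y))$. For $i\geqslant1$, one of $c_i$ and $c_{i+1}$ is the first projection. Hence the operation $r(x,y)=c(x,c'(x,y))$, which $h$ preserves, is
$$r(x,y)=(y_0,x_1,x_2,\dots).$$
Write $s(x)=(x_1,x_2,\dots)$. Then $x_0=y_0$ if and only if $r(x,y)=x$, and $s(x)=s(y)$ if and only if $r(x,y)=y$. Therefore $h(x)_0=g(x_0)$ for some map $g$, and $sh(x)$ depends only on $s(x)$. Since $sD$ is the identity, $sh=shDs=sDhs=hs$. It follows that $h(x)_n=g(x_n)$ for all $n$, and then $g$ preserves $p$, $d$ and each $m_n$.
\end{proof}

Let us call $\Omega$ \textit{rich} if it contains no constant and the sum of its arities is at least $2$.

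\begin{theorem}\label{reduction}
If $\Omega'$ is any signature and $\Omega$ is rich, there is a full regular embedding $\MM_{\Omega'}\to\MM_\Omega$. In particular, there is one $\MM_{\Omega'}\to\MM_2$.
\end{theorem}

\begin{proof}
Lemmas~\ref{first}--\ref{fourth} settle the cases of two unary symbols and of one binary symbol. A rich $\Omega$ contains two unary symbols or a symbol of arity at least $2$. Interpret these as $u$ and $v$, or as $b$ with dummy variables, and interpret all other symbols as first projections. This does not change the homomorphisms.
\end{proof}

\section{The embedding theorem}\label{embedding}

\subsection{Projective objects in $\Lex(\CC,\Set)^{\op}$}

Let $\CC$ be a small regular Mal'tsev category, and let $\CT=\Lex(\CC,\Set)^{\op}$ be the dual of the category of finite limit preserving functors $\CC\to\Set$. We regard $\CC$ as a full subcategory of $\CT$, so that $P(C)=\CT(P,C)$.

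\begin{theorem}\label{pro}
The following statements hold.
\begin{enumerate}
\item \cite{GU,AR} The category $\CT$ is complete, cocomplete and well-powered. Its finite colimits are the pointwise finite limits of functors, and they commute with cofiltered limits. The inclusion of $\CC$ preserves finite limits and all colimits. Each object of $\CT$ is the cofiltered limit of the objects of $\CC$ under it.
\item \cite[Theorem~2.2]{barr}, \cite[Proposition~4.3]{J1} The category $\CT$ is regular and Mal'tsev.
\end{enumerate}
\end{theorem}

Since kernel pairs and coequalisers commute with cofiltered limits in $\CT$, \emph{a cofiltered limit of regular epimorphisms is a regular epimorphism}. By a \textit{projective} object of $\CT$ we mean one which is projective with respect to all regular epimorphisms of $\CT$, and not only those of $\CC$ as in~\cite{barr,J1}.

\begin{proposition}\label{projective}
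For each $X\in\CT$, there is a regular epimorphism $P\to X$ with $P$ projective.
\end{proposition}

\begin{proof}
We first observe that, if $R\leqslant T$ are relations and $R$ is total, then
\begin{equation}\label{key}
T=(TT^\circ)R.
\end{equation}
Indeed, $T\leqslant TR^\circ R\leqslant TT^\circ R\leqslant TT^\circ T=T$ by Theorem~\ref{difunctional}.

For $Y\in\CT$, let $Y^+\to Y$ be the product, in the slice over $Y$, of the projections $R\to Y$ of all total relations $R$ from $Y$ to objects of $\CC$. It is a regular epimorphism, being a cofiltered limit of finite such products. Choose an infinite regular cardinal $\kappa$ greater than the number of subobjects of $C\times C$ in $\CT$, for every $C\in\CC$. Put $X_0=X$, $X_{\alpha+1}=X_\alpha^+$ and, for limit ordinals $\alpha\leqslant\kappa$, $X_\alpha=\lim_{\beta<\alpha}X_\beta$. By induction, all the morphisms of this tower are regular epimorphisms. Let $P=X_\kappa$.

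We claim that every total relation $R$ from $P$ to an object $C\in\CC$ contains a morphism $P\to C$. For $\alpha<\kappa$, let $R_\alpha$ be the image of $R$ in $X_\alpha\times C$, which is a total relation. Let $T_\alpha$ be the inverse image of $R_\alpha$ in $P\times C$. The $T_\alpha$ form a decreasing chain containing $R$, and their intersection is $\lim R_\alpha$. The inclusion $R\to\lim R_\alpha$ is a cofiltered limit of regular epimorphisms, so $R=\bigcap T_\alpha$. The decreasing chain of subobjects $T_\alpha T_\alpha^\circ$ of $C\times C$ is eventually constant, by the choice of $\kappa$. By (\ref{key}), so is the chain of the $T_\alpha$. Hence $R=T_\alpha$ for some $\alpha<\kappa$. The composite $P\to X_\alpha^+\to R_\alpha\to C$ is contained in $T_\alpha$, which proves the claim.

It suffices now to show that every regular epimorphism $e\colon Q\to P$ splits. The subobjects of $Q$ on which $e$ restricts to a regular epimorphism are closed under intersections of chains. By Zorn's lemma, we may assume that $Q$ is the only one. Let $q\colon Q\to C$ with $C\in\CC$. The image $R$ of $(e,q)$ is a total relation, so it contains a morphism $s\colon P\to C$. The pullback of $Q\to R$ along $(1,s)\colon P\to R$ is a regular epimorphism, and it is the restriction of $e$ to the equaliser of $q$ and $se$. Hence $q=se$. The morphisms from $Q$ to objects of $\CC$ are jointly monomorphic, and they all factor through $e$. So $e$ is a monomorphism, and thus an isomorphism.
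\end{proof}

\subsection{Proof of the embedding theorem}

\begin{theorem}\label{main}
Let $\EE$ be a regular Mal'tsev category which is small, or accessible, or more generally has a base. Let $\Sub(1)$ be the poset of subobjects of its terminal object. Then there is a fully faithful functor
$$\phi\colon\EE\longrightarrow\MM_2^{\Sub(1)^{\op}}$$
which preserves and reflects finite limits and regular epimorphisms. Moreover, $\phi(Y)(U)$ is non-empty if and only if $U\leqslant\supp Y$. The same holds with $\MM_\Omega$ in place of $\MM_2$, for every rich $\Omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{bases}, $\EE$ has a base $\CC$ in all cases. For $P\in\CT$ and $Y\in\EE$, put
$$[P,Y]=\int^{C\in\CC}\CT(P,C)\times\EE(C,Y)\;\cong\;\colim_{C\to Y}P(C)\;\cong\;\colim_{P\to C}\EE(C,Y).$$
Its elements are represented by formal composites $P\to C\to Y$, and we write the functorial actions in both variables as composition. For $X\in\CC$ we have $[X,Y]=\EE(X,Y)$. Both colimits are filtered, the first one by (B1). Hence $[-,Y]$ turns finite colimits into limits, and $[P,-]$ preserves finite limits.

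\medskip\noindent\textit{Step 1: the functors $[P,-]$ for $P$ projective.}
Such a functor preserves regular epimorphisms. Indeed, let $f\colon Z\to Y$ be one, and consider an element $yx$ with $x\colon P\to C$ and $y\colon C\to Y$. Applying (B2) to the pullback of $f$ along $y$, we find a regular epimorphism $c\colon C'\to C$ in $\CC$ and $z\colon C'\to Z$ with $fz=yc$. Then $x=cx'$ for some $x'$, and $f(zx')=yx$.

Moreover, for $X=P$, the regular epimorphism $a$ of Theorem~\ref{approximate} has a section. Composing it with $q$ gives a morphism $P\to P+P+P$. This induces a map
$$p\colon[P,Y]^3\cong[P+P+P,Y]\longrightarrow[P,Y],$$
which is natural in $Y$ and satisfies the Mal'tsev identities. We fix such a $p$ for each $P$ considered below.

\medskip\noindent\textit{Step 2: a full embedding into presheaves of sets.}
For $X\in\CC$, use Proposition~\ref{projective} to choose a regular epimorphism $e_X\colon P_X\to X$ with $P_X$ projective, and a regular epimorphism from a projective object $Q_X$ onto the kernel pair of $e_X$. Then $e_X$ is the coequaliser of $Q_X\rightrightarrows P_X$, so that
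\begin{equation}\label{equaliser}
\EE(X,Z)\longrightarrow[P_X,Z]\rightrightarrows[Q_X,Z]
\end{equation}
is an equaliser for each $Z\in\EE$. Let $\PP$ be the small full subcategory of $\CT$ on all the $P_X$ and $Q_X$. We show that $Y\mapsto[-,Y]$ is a fully faithful functor $\EE\to\Set^{\PP^{\op}}$.

Let $h\colon[-,Y]\to[-,Z]$ be a natural transformation on $\PP$. For $y\colon X\to Y$ with $X\in\CC$, the equaliser (\ref{equaliser}) gives a unique $y'\colon X\to Z$ with $h(ye_X)=y'e_X$. Any $x\colon P\to X$ with $P\in\PP$ factors through $e_X$, so $h(yx)=y'x$ by naturality. For $k\colon X_1\to X$ in $\CC$, taking $x=ke_{X_1}$ yields $(yk)'=y'k$. By (B1), there is a unique $f\colon Y\to Z$ with $fy=y'$ for all $y$. Every element of $[P,Y]$ has the form $yx$, so $h=[-,f]$. Conversely, $h=[-,f]$ forces $fy=y'$ for all $y$, so $f$ is unique.

Both $P_X$ and $Q_X$ have support $\supp X$ in $\CT$. We may thus regard $\supp P$, for $P\in\PP$, as an element of the poset $\Sub(1)$ of $\EE$. We have
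\begin{equation}\label{support}
[P,Y]\neq\varnothing\iff\supp P\leqslant\supp Y.
\end{equation}
Indeed, a composite $P\to C\to Y$ gives $\supp P\leqslant\supp C\leqslant\supp Y$. Conversely, if $\supp P\leqslant\supp Y$, then $[P,\supp Y]$ is non-empty, and $[P,Y]$ maps onto it by Step~1.

\medskip\noindent\textit{Step 3: from $\PP$ to $\Sub(1)$.}
For $U\in\Sub(1)$, let $J_U$ be the set of pairs $(P,V)$ with $P\in\PP$, $V\in\Sub(1)$ and $\supp P\leqslant V\leqslant U$. Define
$$G(Y)(U)=\prod_{(P,V)\in J_U}[P,Y],$$
with the projections as restriction maps and with $p$ computed coordinatewise. By (\ref{support}), this set is non-empty if $U\leqslant\supp Y$. Conversely, suppose it is non-empty, and let $X\in\CC$ have a morphism to $U$. Then $(P_X,U)\in J_U$, so $\supp X\leqslant\supp Y$ by (\ref{support}). Hence $U\leqslant\supp Y$ by (\ref{subterminal}).

Let $\Omega'$ have one binary symbol $m_{j,j',t}$ for all $j=(P,V)$ and $j'=(Q,W)$ in $J_1$ with $W\leqslant V$ and all $t\colon P\to Q$ in $\PP$. We interpret it in $G(Y)(U)$ as follows. If $j\notin J_U$, then $m_{j,j',t}(x,y)=x$. If $j\in J_U$, then also $j'\in J_U$, and $m_{j,j',t}(x,y)$ is $x$ with its $j$-th coordinate replaced by $y_{j'}t$. These operations are natural in $Y$ and commute with the restriction maps. We obtain a functor
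$$G\colon\EE\longrightarrow\MM_{\Omega'}^{\Sub(1)^{\op}},$$
which is regular by Step~1.

Let $h\colon G(Y)\to G(Z)$ be a morphism, let $U\leqslant\supp Y$, and let $j=(P,V)\in J_U$. For $x,y\in G(Y)(U)$, we have $x_j=y_j$ if and only if $m_{j,j,1}(x,y)=x$, and likewise in $G(Z)(U)$. The projection $G(Y)(U)\to[P,Y]$ of index $j$ is surjective, so there is a unique map $h_j\colon[P,Y]\to[P,Z]$ with $h_U(x)_j=h_j(x_j)$. By naturality of $h$ along $V\leqslant U$, this map does not depend on $U$. Preservation of $m_{j,j',t}$ now gives
\begin{equation}\label{natural}
h_j(yt)=h_{j'}(y)\,t\qquad\text{for all }y\in[Q,Y].
\end{equation}
Taking $t=1_P$ and $j'=(P,\supp P)$, we see that $h_j$ depends only on $P$. Call it $h_P$. It is defined whenever $\supp P\leqslant\supp Y$. For the other $P\in\PP$, the set $[P,Y]$ is empty, and we let $h_P$ be the empty map.

Let $t\colon P\to Q$ in $\PP$ with $[Q,Y]\neq\varnothing$. Then $\supp P\leqslant\supp Q\leqslant\supp Y$, so (\ref{natural}) applies to $j=(P,\supp Q)$ and $j'=(Q,\supp Q)$. Thus $h_P$ is natural in $P$. By Step~2, there is a unique $f\colon Y\to Z$ with $h_P=[P,f]$ for all $P$. Since $G(Y)(U)$ is empty for $U\not\leqslant\supp Y$, this is the unique $f$ with $h=G(f)$. Hence $G$ is fully faithful.

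\medskip\noindent\textit{Step 4: conclusion.}
Let $F\colon\MM_{\Omega'}\to\MM_\Omega$ be the full regular embedding of Theorem~\ref{reduction}, and put $\phi(Y)=F\circ G(Y)$. Composition with $F$ is a full regular embedding between the presheaf categories, so $\phi$ is a full regular embedding. Finally, $F(A)$ is empty if and only if $A$ is.
\end{proof}

\subsection{Optimality}\label{optimality}

\begin{remark}\label{abelian}
Let $A$ be an abelian group object in $\MM_n$. Then $p$ and the unary operations of $A$ are additive. The Mal'tsev identities give $p(x,0,0)=x$, $p(0,0,z)=z$ and $p(y,y,y)=y$, whence $p(x,y,z)=x-y+z$. So any additive map between two such objects which commutes with the unary operations is a homomorphism.
\end{remark}

\begin{theorem}
For a signature $\Omega$, the following statements are equivalent.
\begin{enumerate}
\item Each small regular Mal'tsev category has a full regular embedding into $\MM_\Omega^{\Sub(1)^{\op}}$.
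\item The signature $\Omega$ is rich.
\end{enumerate}
\end{theorem}

\begin{proof}
One implication is part of Theorem~\ref{main}. If $\Omega$ contains a constant, the terminal presheaf has no proper subobject. So the two-element chain, which is a regular Mal'tsev category, does not embed.

Since $\MM_0$ embeds fully and regularly in $\MM_1$ by taking $u$ to be the identity, only the case of $\MM_1$ remains. Let $\CC$ be a skeleton of the category of pairs of finite $\FF_2$-vector spaces. Here $\Sub(1)$ is trivial. Suppose $\phi\colon\CC\to\MM_1$ is a full regular embedding, and let $X$ be $(\FF_2,0)$ or $(0,\FF_2)$. Then $\phi(X)$ is a non-zero $\FF_2$-vector space object. By Remark~\ref{abelian}, $u$ is an endomorphism of $\phi(X)$. By fullness, it is zero or the identity. If it were the identity, each element of $\phi(X)$ would give a morphism $1\to\phi(X)$, whereas there is only one morphism $1\to X$. So $u=0$ for both choices of $X$. Any non-zero linear map $\phi(\FF_2,0)\to\phi(0,\FF_2)$ is then a homomorphism, contradicting fullness.
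\end{proof}

We turn to the exponent. The next result shows in particular that the embedding of~\cite{J1} cannot be made full, whatever power of $\Mod(\Gamma_{\Mal})$ is used.

\begin{proposition}
For each well-powered finitely complete category $\MM$, there is a small regular Mal'tsev category with no fully faithful finite limit preserving functor into any discrete power $\MM^n$.
\end{proposition}

\begin{proof}
Let $S$ be an infinite set of cardinality greater than the number of subobjects of $1$ in $\MM$. Let $\DD$ be the poset obtained by adding a least element $0$ to the discrete poset $S$. Make $S$ a Mal'tsev algebra by setting $p(x,y,z)=z$ if $x=y$, and $p(x,y,z)=x$ otherwise. Every subset is a subalgebra. In $\MM_0^{\DD^{\op}}$, let $Y$ be given by $Y(0)=S$ and $Y(s)=S\setminus\{s\}$, with the inclusions as restriction maps. For $d\in\DD$, let $U_d$ be the subobject of $1$ which is non-empty exactly at $0$ and $d$. Then $\Hom(U_0,Y)=S$, and the image of $\Hom(U_s,Y)$ in it is $S\setminus\{s\}$. Let $\CC$ be a small full subcategory containing these objects and closed under finite limits and images.

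Suppose $(F_i)_{i\in n}\colon\CC\to\MM^n$ is fully faithful and preserves finite limits. Then $S\cong\prod S_i$, where $S_i=\MM(F_iU_0,F_iY)$. The subset $S\setminus\{s\}$ corresponds to $\prod T_i^s$, where $T_i^s$ is the image of $\MM(F_iU_s,F_iY)$ in $S_i$. Choose $j$ with $T_j^s\neq S_j$. The complement of $\prod T_i^s$ is a single point and contains $(S_j\setminus T_j^s)\times\prod_{i\neq j}S_i$. So $S_i$ is a singleton for all $i\neq j$. Hence $j$ does not depend on $s$, and the sets $T_j^s$ are pairwise distinct. But $T_j^s$ depends only on the subobject $F_jU_s$ of $1$. This contradicts the choice of $S$.
\end{proof}

\begin{proposition}
Let $L$ be a meet-semilattice with a top element. There is a small regular Mal'tsev category $\CC$ with $\Sub(1)\cong L$ such that, if $\VV$ is a one-sorted variety and $F\colon\CC\to\VV^{\DD}$ is faithful and preserves finite limits, then $\DD$ has at least $|L|$ objects.
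\end{proposition}

\begin{proof}
Regard $\FF_2$-vector spaces as objects of $\MM_1$, with $p(x,y,z)=x+y+z$ and $u=0$. In the discrete power $\MM_1^L$, consider the families $(A_W)_{W\in L}$ such that, for some $U\in L$, the algebra $A_W$ is a finite vector space for $W\leqslant U$ and is empty otherwise. They are closed under finite limits and images. Let $\CC$ be a skeleton of the full subcategory they form. Its subobjects of $1$ are the families with all $A_W$ zero or empty, so $\Sub(1)\cong L$.

Let $X_U$ be the family which is $\FF_2$ at $U$, zero strictly below $U$, and empty elsewhere. It has two distinct endomorphisms, so $F(X_U)(d)$ has at least two elements for some $d\in\DD$. If $V\geqslant U$, there is a morphism $X_U\to V$, so $F(V)(d)\neq\varnothing$. If $V\not\geqslant U$, then $X_U\times V$ is a subobject of $1$, which forces $F(V)(d)=\varnothing$. Hence $d$ determines $U$.
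\end{proof}

\begin{remark}
In contrast with the abelian case, no fixed representing category $\MM$ with finite limits and finite coproducts allows one to preserve binary coproducts as well. In the regular Mal'tsev category of finite-dimensional affine spaces over a field $k$, the empty one included, $\Sub(1)$ has two elements and there are $|k|$ morphisms $1\to1+1$. In $\MM^{\Sub(1)^{\op}}$ there are at most $|\MM(1,1+1)|^2$ such morphisms. For $k$ large enough, no faithful functor preserves $1$ and $1+1$.
\end{remark}

Our last result in this section shows that, if Vop\v{e}nka's principle is consistent, the size condition in Theorem~\ref{main} cannot be weakened on the basis of the usual axioms of set theory.

\begin{proposition}
Assume Vop\v{e}nka's principle. A regular category $\EE$ which is a full subcategory of a locally presentable category has a base. Consequently, a regular Mal'tsev category has a full regular embedding into $\MM_2^{\DD}$ for some small $\DD$ if and only if it has a base.
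\end{proposition}

\begin{proof}
Under Vop\v{e}nka's principle, each full subcategory of a locally presentable category has a small dense subcategory~\cite[Theorem~6.6]{AR}. It then has a weakly initial set of objects, since an object receiving no morphism from the dense subcategory is initial. Slices and coslices of locally presentable categories are locally presentable. So this applies to the category of regular epimorphisms of $\EE$ onto a given object, and to the category of cocones in $\EE$ on a given finite diagram.

Let $\CC_0$ be a small dense full subcategory of $\EE$. Obtain $\CC_{n+1}$ from $\CC_n$ by adding limits of finite diagrams, images of morphisms, the domains of a weakly initial set of regular epimorphisms onto each object, and the vertices of a weakly initial set of cocones on each finite diagram. The union $\CC$ is closed under finite limits and images and satisfies (B2). Each $(\CC\downarrow Y)$ is filtered by construction, and $\CC$ is dense because it contains $\CC_0$~\cite[Theorem~5.13]{kelly}. So $\CC$ is a base. The last assertion follows from Theorem~\ref{main}, since $\MM_2^{\DD}$ is locally presentable.
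\end{proof}

\section{Applications}\label{applications}

In this section, $\EE$ is a regular Mal'tsev category with a base and $\phi$ is given by Theorem~\ref{main}.

Forgetting $u$, $v$ and the restriction maps, we get a faithful functor from $\EE$ to the discrete power $\MM_0^{\Sub(1)}$ which preserves and reflects finite limits, isomorphisms and regular epimorphisms. The statements covered by the metatheorem of~\cite[Section~5]{J1} can therefore be checked on sets with an ordinary, everywhere defined, Mal'tsev operation. We also recover~\cite[Theorem~4.4]{J1} itself. Indeed, in the notation of that paper, a Mal'tsev algebra $A$ gives a $\Gamma_{\Mal}$-model with $A$ in each sort: the operations $\alpha,\pi,\eta,\varepsilon$ are identities, each $\rho^s$ is $p$, and $\mu_\theta$ is defined recursively as the interpretation of $\theta$. The resulting functor $\MM_0\to\Mod(\Gamma_{\Mal})$ is faithful, regular and conservative, and it preserves images sort by sort.

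Next, we determine when no presheaves are needed.

\begin{corollary}
There is a full regular embedding $\EE\to\MM_2$ if and only if every object of $\EE$ whose support is not $1$ is initial. This holds when $\EE$ is pointed, and when $\EE$ is a one-sorted Mal'tsev variety.
\end{corollary}

\begin{proof}
A full regular embedding into $\MM_2$ sends an object whose support is not $1$ to the empty algebra, so such an object is initial. Conversely, the condition implies that $\Sub(1)$ has at most two elements. If it has one, the codomain of $\phi$ is $\MM_2$. If it is $\{0<1\}$, then $Y\times0\cong0$ for each $Y$. Since $\phi(0)(0)$ is a singleton, so is $\phi(Y)(0)$. Hence $Y\mapsto\phi(Y)(1)$ is fully faithful.
\end{proof}

If $\EE$ is abelian, Remark~\ref{abelian} shows that $\phi$ is a fully faithful exact functor into the category of modules over the free ring $\ZZ\langle u,v\rangle$. This applies to small abelian categories and to Grothendieck categories. For categories of modules, results of this type are classical~\cite{corner,GT}.

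Finally, fullness allows some assertions about the \emph{existence} of a morphism to be checked componentwise. Let $R$ and $S$ be equivalence relations on an object $X$, and let $W\rightarrowtail X^3$ be the object of triples $(x,y,z)$ with $xRy$ and $ySz$. The relations $R$ and $S$ \textit{centralise each other} if there is a morphism $q\colon W\to X$ with $q(x,y,y)=x$ and $q(y,y,z)=z$; see~\cite{BG}.

\begin{corollary}
The relations $R$ and $S$ centralise each other in $\EE$ if and only if, for each $U\in\Sub(1)$, the restriction $p\colon\phi(W)(U)\to\phi(X)(U)$ of the Mal'tsev operation is a homomorphism in $\MM_2$.
\end{corollary}

\begin{proof}
In $\phi(W)(U)$ we have $(x,y,z)=p\bigl((x,y,y),(y,y,y),(y,y,z)\bigr)$. So, if $q$ exists, the homomorphism $\phi(q)_U$ sends $(x,y,z)$ to $p(x,y,z)$. Conversely, suppose these restrictions of $p$ are homomorphisms. They are natural in $U$, so they form a morphism $\phi(W)\to\phi(X)$. By fullness it is $\phi(q)$ for some $q$, and by faithfulness $q$ satisfies the two identities.
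\end{proof}

\end{document}
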